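\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optn}{\mathrm{OPT}_{\mathrm{near}}}
\newcommand{\optf}{\mathrm{OPT}_{\mathrm{far}}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Ratio for Sublinear Metric Steiner Forest\\ via a Local Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the cost of a metric Steiner Forest on $n$ points with $k$ terminal pairs can be estimated from $o(n^2)$ entries of the distance matrix. The best approximation ratio known for this task was $O(\log k)$. For the special case of Steiner Tree it was $2-\eta_0$, for a small constant $\eta_0>0$.

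We give a $(5/3+o(1))$-approximation that makes $O(n^2/\log^c n)$ queries, for an absolute constant $c>0$. Chen, Khanna, and Tan showed that every constant ratio below $5/3$ needs $\Omega(n^2)$ queries. Thus $5/3$ is the exact threshold for both Steiner Forest and Steiner Tree.

Our main tool is a covering linear program for a rooted version of Steiner Forest. It can be rounded with loss $5/3$, and its value can be estimated by local exploration. It also yields, for every fixed $\eps>0$, an $\tO(n^{3/2})$-time algorithm with ratio $5/3$ and additive error $\eps n$ times the diameter.
\end{abstract}

\section{Introduction}

In the \emph{Steiner Forest} problem we must buy a cheapest set of edges that connects each of $k$ given pairs of terminals. If all pairs share a terminal, we obtain \emph{Steiner Tree}. The primal-dual method gives a $2$-approximation \cite{AKR95,GW95}, and polynomial-time algorithms with a better ratio were found only recently \cite{AGHJM25,GT25}.

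An $n$-point metric has $\Theta(n^2)$ distances, yet the cost of its minimum spanning tree (MST) can be estimated within $1+\eps$ from $\tO(n)$ of them \cite{CS09}. Mahabadi, Roghani, Tarnawski, and Vakilian \cite{MRTV26a} posed the corresponding question for Steiner Forest.

\begin{definition}[Sublinear Metric Steiner Forest]
The input is a set $V$ of $n$ points, a list $D$ of $k$ terminal pairs, and an oracle that returns the distance $w(u,v)$ in a metric on $V$. Let $\opt$ be the minimum cost of an edge set connecting every pair in $D$. The task is to estimate $\opt$ with $o(n^2)$ oracle queries.
\end{definition}

They gave an $O(\log k)$-approximation in $\tO(n^{3/2})$ time. Mahabadi and Tarnawski \cite{MT26} later reduced the time to $\tO(k)$, with the same ratio. In the other direction, Chen, Khanna, and Tan \cite{CKT23} proved that a $(5/3-\eps)$-approximation needs $\Omega_\eps(n^2)$ queries, already for Steiner Tree. The best ratio achievable with $o(n^2)$ queries was therefore known only to lie between $5/3$ and $O(\log k)$. For Steiner Tree it was known to lie between $5/3$ and $2-\eta_0$.

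\paragraph{First contribution.} We close both gaps. The following theorem is proved in Section~\ref{sec:forest}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ and a randomized algorithm for metric Steiner Forest that makes $O(n^2/\log^c n)$ queries and, with probability at least $0.99$, outputs a number $\Lambda$ with
\[
\opt\le\Lambda\le\Big(\frac53+O\Big(\frac1{\log\log n}\Big)\Big)\opt .
\]
\end{theorem}

The theorem bounds queries and not time, since one step solves an NP-hard problem exactly. Its saving over $n^2$ is only polylogarithmic. We leave open whether the ratio $5/3+\eps$ can be reached with $n^{2-\Omega(1)}$ queries.

\paragraph{Rooted instances.} The core of the proof is an algorithm for instances in which every vertex is close to a root.

\begin{definition}\label{def:rooted}
A \emph{rooted instance} consists of a vertex set $A$, a root $r\notin A$, nonnegative costs $c$ on all pairs in $A\cup\{r\}$, and a set $T\subseteq A$ of terminals. Each $t\in T$ has a \emph{mate} $m(t)\in (T\setminus\{t\})\cup\{r\}$, and $m(m(t))=t$ whenever $m(t)\ne r$. A solution is an edge set that connects every terminal to its mate. Edges at $r$ are \emph{root edges}; their costs are known and are at most $1$. The other edges are \emph{ordinary}, and their costs must be queried. The triangle inequality is not assumed.
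\end{definition}

\paragraph{Second contribution.} For such instances we obtain an algorithm that is also fast. It is given in Section~\ref{sec:rooted}.

\begin{theorem}\label{thm:rooted}
For every $\eta\in(0,1/2]$ there is an algorithm that, given a rooted instance $I$ with $|A|\le n$, runs in time $2^{\poly(1/\eta)}\cdot\tO(n^{3/2})$ and with probability at least $1-1/n$ outputs a number between $\opt(I)$ and $\frac53\opt(I)+\eta n$.
\end{theorem}

Any metric instance becomes rooted, after scaling, if we take a copy of an arbitrary point as the root. Assuming $k=O(n)$ as in \cite{MRTV26a}, we get the following.

\begin{corollary}
For every fixed $\eps>0$, a number between $\opt$ and $\frac53\opt+\eps n\cdot\operatorname{diam}(V)$ can be found with high probability in time $\tO(n^{3/2})$.
\end{corollary}

\subsection{Related Work}

\paragraph{Sublinear MST and Steiner Forest.} Sublinear estimation of the MST cost began with Chazelle, Rubinfeld, and Trevisan \cite{CRT05}, and Czumaj and Sohler \cite{CS09} treated the metric case. The Steiner Forest algorithm of \cite{MRTV26a} estimates the size of a maximal independent set of balls at each of $O(\log k)$ scales. The algorithm of \cite{MT26} estimates a capped MST at each scale instead. Both add up the scales, which costs the logarithmic factor.

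\paragraph{Sublinear Metric Steiner Tree.} The MST on the terminals gives ratio $2+\eps$ with $\tO(k)$ queries. Besides their lower bound, Chen, Khanna, and Tan \cite{CKT23} obtained ratio $2-\eta_0$ with $\tO(n^{13/7})$ queries. They also noted that $O(nk)$ queries suffice for ratio $5/3$, by a theorem of Zelikovsky \cite{Zel93}. The query bound for ratio $2-\eta_0$ was improved to $\tO(n^{5/3})$ \cite{MRTV25} and then to $\tO(n^{3/2})$ \cite{MRTV26b}. The latter paper also shows that every constant ratio below $2$ needs $n^{3/2-o(1)}$ queries. For metric TSP, Azarmehr and Behnezhad \cite{AB26} recently beat ratio $2$ with a subquadratic number of queries.

\paragraph{Relaxations of Steiner Forest.} The cut relaxation has integrality gap $2$, and two recent preprints show that the bidirected cut relaxation has gap slightly below $2$ \cite{BCR1,BCR2}. Our rounding combines two known ideas. The first, used by Ahmadi et al.\ \cite{AGHJM25} and by Gupta and Traub \cite{GT25}, is that an edge which is the only one leaving a moat becomes redundant once the demands separated by that moat are served. The second is to sample components from an LP solution, as Byrka, Grandoni, Rothvo\ss, and Sanit\`a \cite{BGRS13} do for Steiner Tree.

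\subsection{Overview of our Algorithms}

Scale the metric so that $\opt\approx n$. If we knew the distances from all terminals to all points, Zelikovsky's theorem would give ratio $5/3$. But there may be $\Omega(n)$ terminals, and we can read only $o(n)$ rows of the distance matrix.

\paragraph{Near and far points.} We sample $\sqrt n$ \emph{hubs}. A point is \emph{near} if its distance to the hubs is at most a random polylogarithmic threshold, and \emph{far} otherwise. Nearby hubs can be joined at negligible cost, so the near points form a rooted instance. The random threshold lets us solve the two parts separately.

Around a far point, a large ball contains few points. Hence, if a far terminal is close to a point whose row we have read, then few further queries give us its whole row approximately. Sampled centers are used in a similar way in distance oracles \cite{TZ05}, and \cite{AB26} also combines the rows of a net with queries inside small cells. Almost all the remaining terminals lie in small isolated clusters, whose total cost we estimate by sampling.

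\paragraph{Challenges for rooted instances.} By attaching a few random vertices to the root, we can make every edge either belong to a bounded-degree graph $\Gamma$ or cost at least as much as the root edges of both its endpoints. This resembles the sparsification in \cite{MRTV25}. For Steiner Tree the edges outside $\Gamma$ would now be useless. A Steiner Forest, however, may have many small trees that avoid the root and need such edges, and local exploration cannot find them. Attaching all of these trees to the root may double the cost.

The second difficulty is the ratio. Even when $\Gamma$ contains the whole solution, we need a locally computable quantity that is within $5/3$ of the optimum.

\paragraph{Our approach.} A tree with only one edge outside $\Gamma$ can still be found, by walking from a terminal to its mate. A tree with at least two such edges can replace them by root edges that cost at most $3/2$ times as much. So we need an algorithm that loses a factor $5/3$ on ordinary edges but only $10/9$ on root edges, because $\frac{10}9\cdot\frac32=\frac53$.

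We obtain it from a set cover LP whose sets are small trees, strengthened by one more family of covering constraints. To round this LP we grow moats. Root edges are cheaper in the analysis because the root can grow for free. If the moats certify that the primal-dual solution is cheap, possibly after sampling some trees that contain the root, we are done. Otherwise the new constraints provide a tree whose purchase reduces the LP cost by more than its price, and we continue by induction. Since the LP is a covering program with local constraints, a distributed algorithm \cite{KMW06} solves it approximately, and we estimate its value by sampling as in \cite{PR07}.

\section{Sublinear Metric Steiner Forest}\label{sec:forest}

This section derives Theorem~\ref{thm:main} from Theorem~\ref{thm:rooted}.

\paragraph{Notation.} For a list $D'$ of pairs, $\SF(D')$ is the minimum cost of connecting them in $(V,w)$, so $\opt=\SF(D)$. The \emph{length} of a pair is the distance between its endpoints. To \emph{read the row} of $v$ is to query $w(v,u)$ for all $u$. We assume that $n$ is large and set
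\[
\ell=\lceil(\log n)^{c_0}\rceil,\qquad P=\ell^8,\qquad \eps=1/\ln P .
\]
Here $c_0>0$ is an absolute constant, small enough that the factor $2^{\poly(1/\eta)}$ in Theorem~\ref{thm:rooted} is $n^{o(1)}$ whenever $\eta\ge\ell^{-17}$. Note that $1/\ell\le\eps=O(1/\log\log n)$.

\paragraph{Preprocessing.} We keep only a spanning forest of the graph formed by the pairs, and give each pair its own copies of its endpoints. Distances may now be zero. The number of points at most triples, and we still call it $n$. The pairs are now disjoint. If they all have length zero we output $0$, so assume $\opt>0$.

Our algorithm repeatedly improves an upper bound on $\opt$. Write $x^+=\max(x,0)$.

\begin{lemma}\label{lem:refine}
Given $\Lambda\ge\opt$, Algorithm~\ref{alg:refine} makes $O(n^2/\ell)$ queries and returns $\Lambda'\le\Lambda$ such that
\[
\Pr[\Lambda'<\opt]=O(1/n)\qquad\text{and}\qquad \E\big[(\Lambda'-\tfrac53\opt)^+\big]=O(\eps\Lambda).
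\]
\end{lemma}

We first show that this lemma implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm of \cite{MRTV26a} uses $\tO(n^{3/2})$ queries and with high probability gives $\Lambda_0$ with $\opt\le\Lambda_0\le O(\log n)\cdot\opt$. Condition on this event. Apply Lemma~\ref{lem:refine} $j=\lceil\log_2\log_2 n\rceil$ times to obtain $\Lambda_1\ge\dots\ge\Lambda_j$. Then $\Lambda_j\ge\opt$ with probability $1-o(1)$.

Let $e_i=\E[(\Lambda_i-\frac53\opt)^+]$. Once some $\Lambda_i$ falls below $\opt$, all later positive parts vanish. Therefore
\[
e_{i+1}\le O(\eps)\big(e_i+\tfrac53\opt\big)\le e_i/2+O(\eps)\opt .
\]
The first inequality with $i=j-1$, together with $e_{j-1}=O(\opt)$ from the second, gives $e_j=O(\eps)\opt$. Markov's inequality now gives the ratio. The number of queries is $O(jn^2/\ell)$, so we may take $c=c_0/2$.
\end{proof}

From now on we scale the metric so that $\Lambda=n$. In particular, $\opt\le n$.

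\paragraph{Hubs.} Let $Z$ consist of $\lceil\sqrt n\rceil$ independent uniform points, called \emph{hubs}, and read their rows. Let $z(v)$ be a hub nearest to $v$, and put $h(v)=w(v,z(v))$. The $n^{2/3}$ points closest to $v$ contain no hub with probability at most $e^{-n^{1/6}}$. So with probability $1-O(1/n)$,
\begin{equation}\label{eq:balls}
|\{u: w(u,v)<h(v)\}|\le n^{2/3}\qquad\text{for every }v\in V.
\end{equation}

\paragraph{Near and far instances.} Let $H=P^{1+\xi}$ for a uniform $\xi\in[0,1]$. A point $v$ is \emph{near} if $h(v)\le H$ and \emph{far} otherwise. Put $p(v)=z(v)$ for near points and $p(v)=v$ for far points.
\begin{itemize}
\item The \emph{near instance} has the near points as vertices, ordinary costs $w$, and root costs $h$. A near terminal keeps its mate if the mate is near, and otherwise gets the mate $r$. After division by $H$ this is a rooted instance. We write $\optn$ for its optimum before the division.
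\item The \emph{far instance} is the list of pairs $(p(s),p(t))$, for $(s,t)\in D$, in the whole metric $(V,w)$. Its optimum is $\optf$.
\end{itemize}

\begin{lemma}[Splitting]\label{lem:split}
For all $Z$ and $H$ we have $\opt\le\optn+\optf+\eps n$. For every $Z$ we have $\E_H[(\optn+\optf-\opt)^+]=O(\eps n)$.
\end{lemma}

\begin{lemma}[Far instance]\label{lem:far}
Suppose \eqref{eq:balls} holds. There is an algorithm that with probability $1-O(1/n)$ makes $O(n^2/\ell)$ queries and either reports correctly that $\optf>n$, or returns $\Phi_{\mathrm{far}}$ with
\[
\optf\le\Phi_{\mathrm{far}}\le\big(\tfrac53+O(\eps)\big)\optf+2\eps n+2\mu .
\]
Here $\mu\ge0$ is a random variable with $\E[\mu]\le\eps n$.
\end{lemma}

\begin{algorithm}[H]
\caption{Improving an upper bound $\Lambda$, scaled so that $\Lambda=n$}\label{alg:refine}
choose $Z$ and $H$, and read the rows of $Z$\;
run Theorem~\ref{thm:rooted} on the near instance divided by $H$, with $\eta=\eps/H$\;
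let $\Phi_{\mathrm{near}}$ be $H$ times its output\;
run Lemma~\ref{lem:far} on the far instance\;
\lIf{it reports $\optf>n$ or exceeds its query bound}{\Return $n$}
\Return $\min(n,\ \Phi_{\mathrm{near}}+\Phi_{\mathrm{far}}+\eps n)$\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We have $\eta\ge\eps/P^2\ge\ell^{-17}$, so the near instance takes $n^{3/2+o(1)}$ queries. Outside an event of probability $O(1/n)$, property \eqref{eq:balls} holds, the guarantee of Lemma~\ref{lem:far} holds, and $\optn\le\Phi_{\mathrm{near}}\le\frac53\optn+\eps n$. Then $\Lambda'\ge\opt$ by Lemma~\ref{lem:split}, and
\[
\Lambda'\le\big(\tfrac53+O(\eps)\big)(\optn+\optf)+4\eps n+2\mu .
\]
This bound also holds when we return $n$ because $\optf>n$. Now take expectations and use Lemma~\ref{lem:split} and $\opt\le n$. The exceptional event contributes only $O(1)$, since $\Lambda'\le n$.
\end{proof}

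\subsection{Splitting the Instance}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Join two hubs if their distance is at most $n^{1/4}$, and let $F_Z$ be a spanning forest of this graph. It costs at most $n^{3/4}\le\eps n$. The \emph{group} of a near point is the tree of $F_Z$ that contains its hub. Near points in different groups are at distance more than $n^{1/4}-2H$, which exceeds $4H/\eps$ for large $n$.

For the first claim, take optimal solutions of the two instances. The near solution has no edge between different groups, as two root edges would be cheaper. Replace each root edge $vr$ by the edge from $v$ to $z(v)$, and add $F_Z$. Every near terminal $t$ that was connected to $r$ is now connected to $p(t)$. Consider a pair $(s,t)\in D$. Either the near solution connects it without using $r$, or each of its near endpoints is connected to $r$. In the second case, the far solution supplies the missing path from $p(s)$ to $p(t)$.

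For the second claim, let $F$ be an optimal forest for $D$. Call an edge \emph{internal} if its endpoints are near and in the same group. We build two solutions.
\begin{itemize}
\item The near solution has the internal edges of $F$, and a root edge at each near endpoint of each other edge of $F$. Follow the path in $F$ from a near terminal to its original mate. Either all its edges are internal, or we reach a root edge. The same holds from the other end if the mate is near, so this solution is feasible.
\item The far solution has $F_Z$ and the edge $p(u)p(v)$ for each non-internal $uv\in F$. It connects $p(u)$ to $p(v)$ for every $uv\in F$, so it is feasible.
\end{itemize}
Their total cost is at most $\opt+\eps n$, plus $2h(u)$ for each near endpoint $u$ of each non-internal edge of $F$.

An edge $uv$ between different groups pays at most $4H\le\eps w(u,v)$ extra. An edge $uv$ with $0<h(u)<h(v)$ has exactly one near endpoint with probability at most
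\[
\eps\ln\frac{h(v)}{h(u)}\le\eps\,\frac{w(u,v)}{h(u)},
\]
and then pays $2h(u)$. If $h(u)=0$ it pays nothing. So the expected extra cost is at most $3\eps\opt$.
\end{proof}

\subsection{Estimating the Far Instance}

We use the following form of the bound on $3$-restricted Steiner trees.

\begin{theorem}[\cite{Zel93}]\label{thm:zel}
Every set of terminals in a metric can be connected, at a cost of at most $5/3$ times the optimal Steiner tree cost, by edges that each have a terminal as an endpoint.
\end{theorem}

The rest of this subsection proves Lemma~\ref{lem:far}. Here $D$ denotes the pairs of the far instance. Each of their endpoints is either a hub or a point $v$ with $h(v)>P$. In the latter case, at most $n^{2/3}$ points are within distance $P$ of $v$, by \eqref{eq:balls}.

\paragraph{Covered pairs.} Query the lengths of all pairs. A pair is \emph{long} if its length exceeds $\ell$, and \emph{short} otherwise. Greedily choose a maximal set $N$ of endpoints of long pairs with pairwise distances above $\ell$, reading the row of each chosen point. Every solution has length at least $\ell/2$ inside each of the disjoint balls of radius $\ell/2$ around $N$, as in \cite[Lemma 2.1]{MRTV26a}. So if $|N|$ exceeds $2n/\ell$, we stop and report that $\SF(D)>n$.

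Otherwise, sample each pair independently with probability $1/\ell$. Let $U$ consist of $Z$, $N$, and the endpoints of the sampled pairs. With probability $1-O(1/n)$ we have $|U|=O(n/\ell)$. Read the rows of $U$. Put $R=3\ell^6$, and call a pair \emph{covered} if both its endpoints are within distance $R$ of $U$. We know the list $D_c$ of covered pairs. An uncovered pair is short, and neither of its endpoints is a hub.

\begin{lemma}\label{lem:covered}
With $O(n^{5/3})$ further queries we can compute a number $Y$ with $\SF(D_c)\le Y\le\frac53(1+1/\ell)\SF(D_c)$.
\end{lemma}
\begin{proof}
Let $v$ be an endpoint of a covered pair. If $v$ is a hub, we know its row. Otherwise take $u\in U$ with $w(u,v)\le R$. All points $x$ with $w(u,x)\le P/2$ are within distance $P$ of $v$. There are at most $n^{2/3}$ of them, and we query their distances to $v$. For every other $x$ we have $w(v,x)\ge P/4$, and hence
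\[
w(v,x)\le w(v,u)+w(u,x)\le w(v,x)+2R\le(1+1/\ell)\,w(v,x).
\]
So we have an upper bound, correct within a factor $1+1/\ell$, on every edge at an endpoint of $D_c$. Let $Y$ be the cost, under these upper bounds, of the cheapest solution for $D_c$ that uses only such edges. The claim follows by applying Theorem~\ref{thm:zel} to each tree of an optimal forest.
\end{proof}

\paragraph{Clusters.} Call two pairs adjacent if an endpoint of one is within distance $\ell^4$ of an endpoint of the other. The connected components of this relation are \emph{clusters}. A cluster is \emph{small} if it has at most $\ell^2$ pairs and all of them are short. Below, $K$ ranges over the small clusters, and $D_0$ is the set of pairs in the other clusters.

\begin{lemma}\label{lem:clusters}
For every $D'\subseteq D$,
\[
\SF(D'\cap D_0)+\sum_K\SF(D'\cap K)\le(1+2/\ell)\,\SF(D').
\]
\end{lemma}
\begin{proof}
Consider a tree of an optimal forest for $D'$. If all the pairs of $D'$ that it connects lie in one small cluster, use the tree for that cluster. Otherwise use the tree for $D_0$, and connect its pairs from small clusters by direct edges. If these pairs come from $j\ge1$ small clusters, the direct edges cost at most $j\ell^3$. The tree contains $\max(j,2)$ points at pairwise distance above $\ell^4$, so it costs at least $j\ell^4/2$.
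\end{proof}

Let $\mu$ be the total length of the pairs in $D_0\setminus D_c$. Start a breadth-first search from a short pair $e\in D_0$. It finds either a long pair or $\ell^2+1$ short pairs, each with an endpoint within distance $\ell^2(\ell+\ell^4)\le R-\ell$ of both endpoints of $e$. In the first case $e$ is covered by $N$. In the second case $e$ is covered unless none of these pairs is sampled, which has probability at most $e^{-\ell}$. Thus $\E[\mu]\le n\ell e^{-\ell}\le\eps n$.

\paragraph{The correction term.} Define
\[
G=\mu+\sum_K\big(\SF(K)-\SF(K\cap D_c)\big).
\]
Applying Lemma~\ref{lem:clusters} to $D_c$ and to $D$, respectively, gives
\begin{align}
\SF(D)&\le\SF(D_0\cap D_c)+\sum_K\SF(K\cap D_c)+G\le(1+2/\ell)\,\SF(D_c)+G,\label{eq:farlow}\\
\SF(D_c)+G&\le\SF(D_0)+\sum_K\SF(K)+\mu\le(1+2/\ell)\,\SF(D)+\mu.\label{eq:farup}
\end{align}

To estimate $G$, we distribute it over the pairs. A covered pair gets the share $0$. A pair in $D_0\setminus D_c$ gets its length. The pairs in $K\setminus D_c$ split $\SF(K)-\SF(K\cap D_c)$ equally. Every share lies in $[0,\ell]$, since uncovered pairs are short.

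The share of an uncovered pair $e$ can be computed with $O(n^{4/3})$ queries. First, by reading $O(\ell^2)$ rows, we either find that $e\in D_0$ or find its small cluster $K$. In the latter case, the optimal forests for $K$ and $K\cap D_c$ cost at most $\ell^3$. They therefore lie within distance $R+\ell^3\le P$ of an endpoint of $e$. This ball has at most $n^{2/3}$ points, and we query all distances in it. By Hoeffding's inequality, the shares of $O(\ell^4\log n)$ random pairs give an estimate $\widehat G$ with $|\widehat G-G|\le n/\ell$, with probability $1-O(1/n)$.

We return $\Phi_{\mathrm{far}}=(1+2/\ell)Y+\widehat G+n/\ell$. By Lemma~\ref{lem:covered} and \eqref{eq:farlow}, this is at least $\SF(D)$. By Lemma~\ref{lem:covered} and \eqref{eq:farup}, it is at most $(\frac53+O(1/\ell))\SF(D)+2\mu+2n/\ell$. This proves Lemma~\ref{lem:far}.\qed

\subsection{Tightness of the Ratio}

\begin{theorem}[\cite{CKT23}]
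For every fixed $\delta\in(0,2/3)$, a randomized algorithm that estimates the metric Steiner Tree cost within a factor $5/3-\delta$ needs $\Omega_\delta(n^2)$ queries, even when the number of terminals is constant.
\end{theorem}

A Steiner Tree instance with terminals $t_1,\dots,t_k$ is the Steiner Forest instance with pairs $(t_1,t_i)$. Together with Theorem~\ref{thm:main}, this gives the threshold.

\begin{corollary}
For both metric Steiner Forest and metric Steiner Tree, the infimum of the approximation ratios achievable with $o(n^2)$ queries is exactly $5/3$.
\end{corollary}

\section{Sublinear Time Algorithm for Rooted Instances}\label{sec:rooted}

This section proves Theorem~\ref{thm:rooted}. We first round a covering LP, and then show how to estimate its value.

\subsection{Preliminaries}

Fix a rooted instance. An edge \emph{crosses} a set if exactly one of its endpoints is in the set.

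\paragraph{Moats.} We run the growth phase of the primal-dual algorithm \cite{AKR95,GW95}, with a root that always grows. Start with every vertex of $A\cup\{r\}$ in its own component. A component is \emph{active} if it avoids $r$ and contains a terminal whose mate is outside it. While an active component exists, all active components and the component of $r$ grow at unit rate. An edge $e$ between two components is added, and these components merge, when the total growth of the sets that $e$ crosses reaches $c(e)$.

A \emph{moat} is a set $S$ that is an active component for a positive time, and $y_S$ denotes this time. The component of $r$ is never a moat.

\begin{lemma}\label{lem:moats}
The following statements hold.
\begin{enumerate}
\item[(i)] The sum of $y_S$ over the moats crossed by an edge $e$ is at most $c(e)$. If $e$ is a root edge, it is at most $c(e)/2$.
\item[(ii)] The sum of $y_S$ over the moats with more than $L$ terminals is at most $|T|/L$.
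\item[(iii)] For every $B\subseteq A$ there is an edge set of cost at most $2\sum_{S:\,S\cap B=\emptyset}y_S$ that becomes a solution once all of $B$ is connected to $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whenever a moat containing $v$ grows, so does the component of $r$, and the edge $vr$ crosses both. This gives (i). Root edges cost at most $1$, so the process ends by time $1$. The components at any time are disjoint, and (ii) follows.

For (iii), contract $B\cup\{r\}$ to one vertex. Scan the added edges in order and discard those that close a cycle. The result is a solution of the contracted instance. Let $F$ be an inclusion-minimal solution inside it.

Fix a time, and view the current components as nodes, merging all those that meet $B\cup\{r\}$ into one root node. The edges of $F$ that have not yet been added form a forest on these nodes. By minimality, an inactive node other than the root node is not a leaf. So in a nontrivial tree with $j$ nodes that are active or the root node, the degrees of these $j$ nodes sum to at most $2j-2$. This is at most twice the number of active non-root nodes in the tree. Hence the growing components are crossed by $F$, in total, at most twice as many times as there are active components avoiding $B$. The cost of each edge of $F$ equals the total growth of the sets it crosses. Integrating over time proves (iii).
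\end{proof}

\paragraph{Local algorithms for covering.} We need the following result of Kuhn, Moscibroda, and Wattenhofer.

\begin{theorem}[\cite{KMW06}]\label{thm:kmw}
Consider a feasible LP $\min\{\gamma^\top x: Mx\ge\mathbf 1,\ x\ge0\}$. Suppose that all entries of $\gamma$ and all nonzero entries of $M$ lie in $[1,K]$, and that each row and column of $M$ has at most $K$ nonzero entries. In the network that joins each variable to the constraints containing it, a deterministic distributed algorithm finds a feasible $(1+\eta)$-approximate solution in $\poly(\log K,1/\eta)$ rounds, with $\poly(K,1/\eta)$ computation at each node.
\end{theorem}

\subsection{A covering LP and its rounding}

\begin{definition}
A \emph{piece} $C$ is an edge set together with a nonempty set $T_C\subseteq T$ of terminals that it \emph{serves}. The edges must connect each $t\in T_C$ to its \emph{target}, which is $m(t)$ if $m(t)\in T_C$ and $r$ otherwise. The \emph{weight} of $C$ is
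\[
\pi(C)=\tfrac53\cdot(\text{cost of its ordinary edges})+\tfrac{10}9\cdot(\text{cost of its root edges}).
\]
\end{definition}

For $X\subseteq T$ let $\partial X=\{t\in X:m(t)\notin X\}$. Suppose $\partial X\neq\emptyset$. A piece $C$ is \emph{involved} in $X$ if $\partial(X\cap T_C)\ne\emptyset$. It is \emph{exact} for $X$ if $\partial(X\cap T_C)=\partial X$. Put
\[
\kappa(T_C,X)=\begin{cases}2&\text{if $C$ is exact for $X$,}\\ 1&\text{if $C$ is involved in $X$ but not exact,}\\0&\text{otherwise.}\end{cases}
\]
A nonnegative vector $x$ indexed by pieces is \emph{$L$-feasible} if
\begin{equation}\label{eq:lp}
\sum_C\kappa(T_C,X)\,x_C\ge2\qquad\text{for all }X\subseteq T\text{ with }|X|\le L\text{ and }\partial X\ne\emptyset .
\end{equation}
For $X=\{t\}$ this says that $t$ is served to extent at least $1$. In general, it expresses that the demands leaving $X$ are either served by a single piece or involve at least two pieces.

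\begin{lemma}\label{lem:subadd}
If $T_1,T_2$ are disjoint, then $\kappa(T_1,X)+\kappa(T_2,X)\ge\kappa(T_1\cup T_2,X)$. Consequently, pieces whose served sets partition $T$ form an $L$-feasible solution for every $L$.
\end{lemma}
\begin{proof}
If both terms on the left are positive, there is nothing to prove. If, say, $\partial(X\cap T_2)=\emptyset$, then $X\cap T_2$ is a union of mate pairs. Thus $\partial(X\cap(T_1\cup T_2))=\partial(X\cap T_1)$, and the two sides are equal. The consequence follows from $\kappa(T,X)=2$.
\end{proof}

\begin{theorem}[Rounding]\label{thm:round}
For every rooted instance $I$ and every $L$-feasible $x$,
\[
\opt(I)\le\sum_C\pi(C)\,x_C+\frac{2|T|}L .
\]
\end{theorem}

The proof uses one numerical inequality, which we establish first.

\begin{lemma}\label{lem:numeric}
Let $0\le a,b\le f$ and $0\le b'\le a'\le f'$, and suppose that $f+a+f'+a'\ge2$. Then
\[
\tfrac{16}{15}(2f-b)+\tfrac{67}{60}(f'+a'-b')+a(b+b')+\tfrac14a'b'\ \ge\ 2e^{-2f'/5}.
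\]
\end{lemma}
\begin{proof}
Minimizing over $b\in[0,f]$ and $b'\in[0,a']$ shows that the left side is at least
\[
\tfrac{16}{15}f+f\min\big(\tfrac{16}{15},a\big)+\tfrac{67}{60}f'+a'\min\big(\tfrac{67}{60},\,a+\tfrac14a'\big).
\]
This expression is nondecreasing in each variable, while the right side is nonincreasing. So we may scale down until $f+a+f'+a'=2$. Then $a+a'\le1$, and the expression equals $\frac{16}{15}f+a(f+a')+\frac{67}{60}f'+\frac14a'^2$.

Write $f=1-q+\sigma$, $a=1-q-\sigma$, $f'=q+\tau$, and $a'=q-\tau$, where $\sigma,\tau\ge0$ and $q+\sigma\le1$. The expression becomes
\[
\tfrac{31}{15}-\tfrac{19}{20}q+\tfrac14q^2+\sigma\big(\tfrac{16}{15}-q-\sigma+\tau\big)+\tau\big(\tfrac7{60}+\tfrac12q+\tfrac14\tau\big),
\]
and its last two terms are nonnegative. Also $2e^{-2f'/5}\le2e^{-2q/5}\le2-\frac45q+\frac4{25}q^2$. The difference of the two quadratics is
\[
\tfrac1{15}-\tfrac3{20}q+\tfrac9{100}q^2=\tfrac9{100}\big(q-\tfrac56\big)^2+\tfrac1{240}>0 .\qedhere
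\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We use induction on $|T|$; the case $T=\emptyset$ is trivial. By Lemma~\ref{lem:subadd}, we may split each piece into its connected components and assume that all pieces are trees. A piece is \emph{rooted} if it contains $r$, and \emph{free} otherwise. A free piece serves a union of mate pairs. Let $\pi(x)=\sum_C\pi(C)x_C$, and let $c_{\rm free}$ and $c_{\rm root}$ be the sums of $c(C)x_C$ over the free and the rooted pieces. We must show that
\[
g:=\opt(I)-\pi(x)-2|T|/L\le0 .
\]

Below, $S$ ranges over the moats with at most $L$ terminals. We call a piece involved in, or exact for, $S$ if it is so for $X=T\cap S$. Since $S$ is a moat, $\partial X\neq\emptyset$. An involved piece serves a terminal in $S$ whose target is outside $S$, so it crosses $S$. Define the following sums of $x_C$:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
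$f_S$:&free and involved,&$f'_S$:&rooted and involved,\\
$a_S$:&free and exact,&$a'_S$:&rooted and exact,\\
$b_S$:&free, involved, crossing $S$ once,&$b'_S$:&rooted, exact, crossing $S$ once.
\end{tabular}
\end{center}
By \eqref{eq:lp}, they satisfy the hypotheses of Lemma~\ref{lem:numeric}. We derive three upper bounds on $g$ and then combine them.

\medskip\noindent\emph{Sampling rooted pieces.} Buy each rooted piece $C$ independently with probability $1-e^{-2x_C/5}$. Let $B$ be the set of non-root vertices of the bought pieces. The expected cost is at most $\frac25c_{\rm root}$, and $\Pr[S\cap B=\emptyset]\le e^{-2f'_S/5}$. Parts (ii) and (iii) of Lemma~\ref{lem:moats} give
\begin{equation}\label{eq:g1}
g\le\tfrac25c_{\rm root}+\sum_S2y_Se^{-2f'_S/5}-\pi(x).
\end{equation}

\medskip\noindent\emph{Buying one piece.} Fix a piece $C$. Form an instance $I_C$ with terminal set $T\setminus T_C$. If a remaining terminal $t$ has lost its mate, give it the mate $r$ and set the cost of the root edge at its former mate to $0$. This happens only if $C$ is rooted, and then $C$ connects the former mate to $r$. Hence $\opt(I)\le c(C)+\opt(I_C)$.

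Each piece $Q$ becomes a piece of $I_C$ serving $T_Q\setminus T_C$, once we add the new root edges of cost $0$. We discard it if this set is empty. The coefficients $\kappa$ do not change for $X\subseteq T\setminus T_C$, so we obtain an $L$-feasible vector for $I_C$.

We can also remove edges. Suppose that $C$ is exact for $S$, that $Q$ crosses $S$ in a single edge $e$, and that either
\begin{enumerate}
\item[(a)] $C$ and $Q$ are both free, or
\item[(b)] $Q$ is rooted and exact for $S$.
\end{enumerate}
In both cases the tree $Q$ contains a path from each $t\in T_Q\setminus T_C$ to its new target. We claim that no such path uses $e$. Otherwise exactly one end $t'$ of the path lies in $S$, and $t'\in T_Q\setminus T_C$. Let $X=T\cap S$. Exactness of $C$ gives $\partial X\subseteq T_C$, so $t'\notin\partial X$ and therefore $m(t')\in X$. Next, $m(t')\notin T_C$, since otherwise $m(t')$ would belong to $\partial(X\cap T_C)=\partial X$ although its mate is in $X$. Finally, $m(t')\in T_Q$: in case (a) because $Q$ is free, and in case (b) because $t'\notin\partial X=\partial(X\cap T_Q)$. So the other end of the path is $m(t')\in S$, a contradiction.

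All such edges can therefore be removed from $Q$ simultaneously. By Lemma~\ref{lem:moats}(i) and $2\cdot\frac{10}9\ge\frac53$, the weight of an edge is at least $\frac53$ times the sum of $y_S$ over the moats it crosses. The induction hypothesis for $I_C$ now gives
\begin{align}
g&\le c(C)-\tfrac53\sum_{S:\ C\text{ exact for }S}y_S\,(b_S+b'_S)&&\text{if $C$ is free,}\label{eq:g2}\\
g&\le c(C)-\tfrac53\sum_{S:\ C\text{ exact for }S}y_S\,b'_S&&\text{if $C$ is rooted.}\label{eq:g3}
\end{align}

\medskip\noindent\emph{Combining the bounds.} To \eqref{eq:g1} add $\frac35x_C$ times \eqref{eq:g2} for each free piece, and $\frac3{20}x_C$ times \eqref{eq:g3} for each rooted piece. For some $\lambda\ge1$ we obtain
\begin{equation}\label{eq:comb}
\lambda g\le\sum_Sy_S\Big(2e^{-2f'_S/5}-a_S(b_S+b'_S)-\tfrac14a'_Sb'_S\Big)-\Big(\pi(x)-\tfrac35c_{\rm free}-\tfrac{11}{20}c_{\rm root}\Big).
\end{equation}
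In the last bracket, the cost of an edge of a piece $C$ appears with coefficient $x_C$ times
\begin{itemize}
\item $\frac53-\frac35=\frac{16}{15}$, if $C$ is free;
\item $\frac53-\frac{11}{20}=\frac{67}{60}$, if $C$ is rooted and the edge is ordinary;
\item $\frac{10}9-\frac{11}{20}=\frac{101}{180}\ge\frac12\cdot\frac{67}{60}$, if it is a root edge.
\end{itemize}
Counted with weights $x_C$, the free pieces cross $S$ at least $b_S+2(f_S-b_S)$ times. The rooted pieces cross it at least $(f'_S-a'_S)+b'_S+2(a'_S-b'_S)$ times. By Lemma~\ref{lem:moats}(i), the last bracket of \eqref{eq:comb} is therefore at least
\[
\sum_Sy_S\Big(\tfrac{16}{15}(2f_S-b_S)+\tfrac{67}{60}(f'_S+a'_S-b'_S)\Big).
\]
Lemma~\ref{lem:numeric}, applied to each $S$, shows that $\lambda g\le0$.
\end{proof}

\subsection{Algorithm to estimate the rooted cost}

If $\eta<n^{-1/2}$, exhaustive search fits in the time bound of Theorem~\ref{thm:rooted}. So assume $\eta\ge n^{-1/2}$. It suffices to achieve additive error $O(\eta n)$, since we can then rescale $\eta$. Set
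\[
\Delta=\lceil\eta^{-2}\rceil,\qquad s=\lceil(\Delta+2)/\eta\rceil,\qquad L=\lceil1/\eta\rceil .
\]

\paragraph{Sparsification.} Put each vertex in $U_0$ with probability $n^{-1/2}$ and in $U$ with probability $\eta$, all independently. With the convention $c(v,v)=0$, define
\[
\rho_0(v)=\min_{u\in U_0\cup\{r\}}c(u,v),\qquad\rho(v)=\min_{u\in U\cup U_0\cup\{r\}}c(u,v).
\]
An ordinary edge $uv$ is \emph{light} if $c(u,v)<\max(\rho(u),\rho(v))$. A vertex $v$ is \emph{crowded} if it has more than $\Delta$ light edges, or if more than $\Delta\sqrt n$ vertices $u$ satisfy $c(u,v)<\rho_0(u)$. Let $W$ consist of $U$, $U_0$, and the crowded vertices.

Let $I'$ be the instance $I$ with new root costs $\rho'$. If $v$ is crowded, $\rho'(v)=0$. Otherwise $\rho'(v)$ is the minimum of $\rho(v)$ and the costs of the light edges from $v$ to crowded vertices. Let $\Gamma$ be the graph on $A$ whose edges are the light edges between uncrowded vertices and the mate pairs. Its degree is at most $\Delta+1$. By construction,
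\begin{equation}\label{eq:heavy}
c(u,v)\ge\max(\rho'(u),\rho'(v))\qquad\text{for every ordinary edge }uv\notin\Gamma .
\end{equation}

\begin{lemma}\label{lem:sparse}
With probability at least $0.8$ we have $|U_0|\le10\sqrt n$ and $\opt(I')\le\opt(I)\le\opt(I')+50\eta n$. After the rows of $U_0$ are read, $\rho'(v)$ and the $\Gamma$-neighbors of any vertex $v$ can be found in time $O(\Delta^2n^{3/2})$.
\end{lemma}
\begin{proof}
Fix $u$ and sort the vertices $v$ by $c(u,v)$. Those with $c(u,v)<\rho(u)$ precede the first vertex of $U$, so their expected number is at most $1/\eta$. Likewise, the expected number with $c(u,v)<\rho_0(u)$ is at most $\sqrt n$. Hence the expected number of crowded vertices is at most $2n/(\eta\Delta)+n/\Delta\le3\eta n$, and $\E|W|\le5\eta n$. By Markov's inequality, $|W|\le50\eta n$ and $|U_0|\le10\sqrt n$ with probability at least $0.8$.

Root costs only decrease from $I$ to $I'$. Conversely, once we buy the original root edges of $W$, each root edge of $I'$ can be replaced in $I$ at no greater cost. This proves the two inequalities.

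The rows of $U_0$ give $\rho_0$ at every vertex. The row of $v$ gives $\rho(v)$ and all vertices $u$ with $c(u,v)<\rho_0(u)$. If there are more than $\Delta\sqrt n$ of these, then $v$ is crowded. Otherwise we read their rows and learn their values $\rho(u)$. Since $\rho\le\rho_0$, this identifies all light edges at $v$. If $v$ is not crowded, we repeat the test at its at most $\Delta$ light neighbors.
\end{proof}

\paragraph{Local pieces.} From now on all pieces are pieces of $I'$. Consider a set $J\subseteq A$ of at most $s$ vertices that is connected in $\Gamma$, and a nonempty set of terminals in $J$. Among the pieces that serve this set and use only edges inside $J\cup\{r\}$, fix one of minimum weight and call it \emph{local}. It may use edges outside $\Gamma$. Its weight is at most $\frac{10}9s$, since root edges alone would suffice.

\begin{lemma}\label{lem:local}
There are local pieces whose served sets partition $T$ and whose total weight is at most $\frac53\opt(I')+3\eta n$.
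\end{lemma}
\begin{proof}
Take an inclusion-minimal optimal solution of $I'$. It is a forest, so each tree of it that remains after deleting $r$ has at most one root edge. Call an ordinary edge \emph{heavy} if it is not in $\Gamma$. We treat these trees in three cases.

\emph{Case 1: the tree has a root edge.} Orient it towards $r$, and replace each heavy edge by the root edge at its lower endpoint. By \eqref{eq:heavy}, this does not increase the cost. We are left with trees of $\Gamma$, each with a root edge, whose total weight is at most $\frac53$ times the original cost.

\emph{Case 2: it has no root edge and at least two heavy edges.} Add the root edge at an endpoint of the cheapest heavy edge, and continue as in Case 1. By \eqref{eq:heavy}, the new root edges together cost at most $\frac32$ times the heavy edges. So their weight is at most $\frac{10}9\cdot\frac32=\frac53$ times the cost of the heavy edges.

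\emph{Case 3: it has no root edge and at most one heavy edge.} The tree contains the mate of each of its terminals. By minimality, a heavy edge in it separates some mate pair, and this pair is an edge of $\Gamma$. Thus the vertex set of the tree is connected in $\Gamma$. If the tree has at most $s$ vertices, keep it. Otherwise add any root edge and continue as in Case 1. This happens at most $n/s\le\eta n$ times.

It remains to cut the trees of $\Gamma$ that have a root edge and more than $s$ vertices. In such a tree, take a lowest vertex with at least $1/\eta$ vertices in its subtree. This subtree has at most $1+(\Delta+1)/\eta\le s$ vertices. Detach it, give it a root edge, and repeat. There are at most $\eta n$ cuts in total.

The at most $2\eta n$ extra root edges have weight at most $3\eta n$. Every final tree that contains a terminal is a piece serving all its terminals, and can be replaced by a local piece of no greater weight.
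\end{proof}

\paragraph{The local LP.} This LP has a variable $x_C\ge0$ of cost $\pi(C)+\eta$ for each local piece $C$. It keeps the constraint \eqref{eq:lp} for a set $X$ only if, for some $t\in\partial X$, all of $X$ lies within $\Gamma$-distance $s$ of $t$.

\begin{lemma}\label{lem:locallp}
The local LP has value at most $\frac53\opt(I')+4\eta n$. Each of its feasible solutions has cost at least $\opt(I')-2\eta n$.
\end{lemma}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:local} and~\ref{lem:subadd}. For the second, by Theorem~\ref{thm:round} it suffices to show that a feasible solution $x$ is $L$-feasible. Let $|X|\le L$ and $t\in\partial X$. Distances below are in $\Gamma$, and any two terminals served by one local piece are at distance less than $s$.

Suppose some $t'\in\partial X$ is at distance at least $s$ from $t$. Then no local piece serves both $t$ and $t'$. Every piece serving one of them is involved in $X$. So the constraints for $\{t\}$ and $\{t'\}$ imply the constraint for $X$.

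Otherwise, obtain $X'$ from $X$ by deleting each mate pair whose two terminals are both in $X$ and both at distance at least $s$ from $t$. Mates are adjacent in $\Gamma$, so $X'$ lies within distance $s$ of $t$. Also $\partial X'=\partial X$, so the local LP has the constraint for $X'$. We have $\partial(X'\cap T_C)\subseteq\partial(X\cap T_C)$, so a piece involved in $X'$ is involved in $X$. A piece exact for $X'$ serves $t$, so it has $X\cap T_C=X'\cap T_C$ and is exact for $X$. Thus $\kappa(T_C,X)\ge\kappa(T_C,X')$ for all $C$, and the constraint for $X$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Each vertex lies in the set $J$ of at most $2^{\poly(1/\eta)}$ local pieces. A constraint is given by at most $L$ vertices in a ball of radius $s$, so each terminal occurs in at most $(\Delta+2)^{O(sL)}$ constraints. The costs lie in $[\eta,2s]$. After scaling the costs and the variables, Theorem~\ref{thm:kmw} therefore applies with $K=2^{\poly(1/\eta)}$, and its algorithm takes $\poly(1/\eta)$ rounds. Let $x$ be the solution it defines, with every entry capped at $2$. Capping preserves feasibility. Let $\Psi$ be the cost of $x$. Since $\opt(I')\le n$, Lemma~\ref{lem:locallp} gives
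\[
\opt(I')-2\eta n\le\Psi\le\tfrac53\opt(I')+O(\eta n).
\]

Charge each term $(\pi(C)+\eta)x_C$ of $\Psi$ to the terminal of smallest index in $T_C$. The charge of a terminal is at most $2^{\poly(1/\eta)}$. Two local pieces that share a constraint are within $\Gamma$-distance $O(s)$. So the charge of $t$ is determined by the ball of radius $\poly(1/\eta)$ around $t$ in $\Gamma$, together with the costs of the ordinary and root edges on that ball. The ball has $2^{\poly(1/\eta)}$ vertices. By Lemma~\ref{lem:sparse}, we can explore it, find its local pieces by exhaustive search, and simulate the distributed algorithm, all in time $2^{\poly(1/\eta)}n^{3/2}$.

By Hoeffding's inequality, the charges of $2^{\poly(1/\eta)}$ uniformly random terminals give an estimate $\widehat\Psi$ with $|\widehat\Psi-\Psi|\le\eta n$, with probability at least $0.9$. We output $\widehat\Psi+53\eta n$, or an arbitrary value if $|U_0|>10\sqrt n$. By Lemma~\ref{lem:sparse}, with probability at least $0.7$ the output lies between $\opt(I)$ and $\frac53\opt(I)+O(\eta n)$. The median of $O(\log n)$ independent runs lies in this interval with probability at least $1-1/n$.
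\end{proof}

\end{document}
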